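\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{\textbf{Optimal width estimates for maps into non-degenerate cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
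\maketitle

\begin{abstract}
Let $\varphi:M\to\R^n$ be a map with $|\tau(\varphi)|\le h|d\varphi|^2$ whose image lies in a cone of width $\theta$, at height at least $d$ above the vertex, with $d$ the infimum of the height. Under a weak maximum principle we prove that $\sin\theta\ge 1/(1+hd)$. This improves an estimate of Mari and Rigoli and is optimal for all values of the parameters. We describe the case of equality and, for an arbitrary convex cone, characterize the region that such maps can reach. We also give sharp scale invariant bounds, which remain effective when the image approaches the vertex, and sharp versions for space forms and for the sectional curvature.
\end{abstract}

\section{Introduction}

The maximum principle at infinity originates in Omori's proof \cite{O} that a complete manifold with sectional curvature bounded below has no minimal immersion into a non-degenerate Euclidean cone. Pigola, Rigoli and Setti later isolated the part of the principle which does not involve the gradient. An operator $L$ on $M$ satisfies the \emph{weak maximum principle} if every $u\in C^2(M)$ with $u^*=\sup_M u<+\infty$ admits a sequence $\{x_k\}$ with
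$$
u(x_k)\to u^*,\qquad \limsup_{k\to\infty} Lu(x_k)\le 0 .
$$
For $L=b^{-1}\Delta$, $b>0$, this is equivalent to \emph{$L$-stochastic completeness}, that is, to the non-explosion of the diffusion generated by $L$; see \cite{PRS2} and Theorem 3.10 of \cite{PRS1}. Taking for $Lu$ the largest eigenvalue of $\Hess u$ defines the \emph{weak maximum principle for the Hessian}.

For $n\ge2$, a point $o\in\R^n$, a unit vector $v$ and $\theta\in(0,\pi/2)$, the non-degenerate cone of width $\theta$ is
$$
\C=\C_{o,v,\theta}=\{z\ne o\ :\ \langle z-o,v\rangle\ge|z-o|\cos\theta\}.
$$
Let $M$ be a connected $m$-dimensional Riemannian manifold without boundary, and let $\varphi:M\to\C$ be a $C^2$ map with tension field $\tau(\varphi)$. We put $d=\inf_M\langle\varphi-o,v\rangle$ and consider, for a constant $h\ge0$, the condition
\begin{equation}\label{tension}
|\tau(\varphi)|\le h\,|d\varphi|^2\qquad\text{on } M.
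\end{equation}
For an isometric immersion with mean curvature vector $H$ it reads $|H|\le h$.

Harmonic maps into cones were studied in \cite{BK}, \cite{A}, \cite{PRS1}. The quantitative problem was taken up by Mari and Rigoli \cite{MR}. Their main theorem states that, if $|d\varphi|>0$, $M$ is non-compact and $L$-stochastically complete for $L=|d\varphi|^{-2}\Delta$, and \eqref{tension} holds, then
\begin{equation}\label{MR}
\cos^2\theta\le \frac{hd}{A_1},\qquad \frac1{A_1}\approx5.38 .
\end{equation}
For isometric immersions $A_1$ is replaced by a constant $A_m\le 2/(3\sqrt3)$. Estimates of this kind were then obtained for higher order mean curvatures by Albanese, Al\'ias and Rigoli \cite{AAR}, and for wedges in Riemannian products by Bessa, de Lira and Medeiros \cite{BLM}. Further results on cones and wedges are in \cite{B}, \cite{BMP}, \cite{ABG}. We are not aware of any determination of the optimal bound.

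We shall use the following hypothesis, which makes sense for any target and allows $d\varphi$ to vanish.
\begin{quote}
(W) There are no $u\in C^2(M)$ with $u^*<+\infty$, $\gamma<u^*$ and $\eps>0$ such that $\varphi(\{u>\gamma\})$ is relatively compact and $\Delta u\ge\eps|d\varphi|^2$ on $\{u>\gamma\}$.
\end{quote}
It holds under the assumptions of \cite{MR}, and in particular if $M$ is stochastically complete and $\inf_M|d\varphi|>0$. It also holds for every non-constant $\varphi$ if $M$ is parabolic or $\varphi$ is proper. Indeed, in these cases the subharmonic function $\max\{u,\gamma\}$ would be constant, forcing $d\varphi\equiv0$.

Let $\B_r$ be the closed ball of radius $r$ inscribed in $\C$. Its centre is $o_r=o+rv/\sin\theta$.

\begin{theorem}\label{main}
Let $\varphi:M\to\R^n$ satisfy {\rm(W)} and \eqref{tension}. If $\varphi(M)\subset\C$, then $h>0$, $\varphi(M)\subset\C_h:=\bigcup_{r\ge1/h}\B_r$, and
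\begin{equation}\label{sharp}
\sin\theta\ge\frac1{1+hd}.
\end{equation}
For all $\theta$, $h>0$, $m$ and $n$, equality is attained by a smooth map satisfying {\rm(W)} and \eqref{tension}, defined on a complete non-compact manifold of non-negative sectional curvature. If $m<n$, this map can be taken to be a proper isometric embedding.
\end{theorem}

\begin{remark}
Inequality \eqref{sharp} gives $\cos^2\theta\le1-(1+hd)^{-2}<2hd$, while $1/A_m>2.59$. It is therefore strictly stronger than both forms of \eqref{MR}. Moreover \eqref{MR} is void when $hd\ge A_1$, whereas \eqref{sharp} restricts $\theta$ for every value of $hd$.
\end{remark}

\begin{proposition}\label{equality}
Suppose that equality holds in \eqref{sharp}. Let $\Pi$ be the half-space $\{\langle z-o,v\rangle<(1+\sin\theta)d\}$, so that $S=\partial\B_{1/h}\cap\Pi$ is the spherical cap facing the vertex.
\begin{itemize}
\item[(i)] If the infimum $d$ is attained at $x_0$, then the component of $\varphi^{-1}(\Pi)$ containing $x_0$ is mapped harmonically into $S$.
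\item[(ii)] If $\varphi$ is an isometric immersion and $n=m+1$, then $S\subset\overline{\varphi(M)}$, whether or not $d$ is attained.
\end{itemize}
\end{proposition}

Theorem \ref{main} is proved by comparison with spheres, as in the estimate of Jorge and Xavier \cite{JX} for bounded immersions. Localizing such a comparison near the edge of a wedge is an idea of Borb\'ely \cite{B}, also used in \cite{BLM}. The exact constant comes from working at the critical radius. Our next result shows that spheres are the \emph{only} obstruction, whatever the shape of the cone.

\begin{definition}
A closed ball \emph{encloses} a set $E$ at $p\in E$ if $p$ lies on its boundary and it contains a neighbourhood of $p$ in $E$. For $h>0$, a closed set $E\subset\R^n$ is an \emph{$h$-set} if no ball of radius less than $1/h$ encloses it at any point. For a closed set $\K$, we denote by $\K_h$ the closure of the union of all $h$-sets contained in $\K$.
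\end{definition}

These are White's $(1,h)$-sets \cite{W}, described in terms of balls; see \cite{GLMM} for related barrier principles at infinity.

\begin{theorem}\label{exact}
Let $h>0$.
\begin{itemize}
\item[(i)] If $\varphi:M\to\R^n$ satisfies {\rm(W)} and \eqref{tension}, then $\overline{\varphi(M)}$ is an $h$-set.
\item[(ii)] Let $E$ be an $h$-set, $p\in E$ and $\eps>0$. There is a smooth map $\varphi:M^{n+1}\to\R^n$ with $|d\varphi|>0$ and $|\tau(\varphi)|\le(h+\eps)|d\varphi|^2$, such that $M$ is $|d\varphi|^{-2}\Delta$-stochastically complete, $p\in\varphi(M)$ and $\dist(\varphi,E)<\eps$ on $M$.
\item[(iii)] Let $\K$ be a closed convex cone with vertex $o$, with non-empty interior and containing no line. Then $\K_h$ is the closure of the union of the images of all maps into $\K$ satisfying {\rm(W)} and \eqref{tension}. If $\theta$ is the width of the narrowest circular cone containing $\K\setminus\{o\}$, then
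$$
\dist(o,\K_h)=\frac1h\Big(\frac1{\sin\theta}-1\Big).
$$
If $\K=\overline\C$, then $\K_h=\C_h$.
\end{itemize}
\end{theorem}

\begin{remark}
Thus \eqref{sharp} cannot be improved inside \emph{any} convex cone, even a polyhedral or very flat one. That a geometric condition on a closed set produces a degenerate diffusion remaining in it is familiar from stochastic viability theory \cite{BJ}. In (ii) we need a smooth elliptic diffusion, coming from a Riemannian metric.
\end{remark}

When $d=0$, Theorem \ref{main} says that $|\tau(\varphi)|/|d\varphi|^2$ is unbounded, and, as observed in \cite{MR}, no restriction on $\theta$ results. Such a restriction reappears if the tension is measured in a scale invariant way. For $\kappa\in(0,1)$ set
$$
\Theta(\kappa)=\int_0^{\arccos\kappa}\frac{1-\kappa\sec t}{1-\kappa^2}\,dt=\frac{\arccos\kappa-\kappa\arccosh(1/\kappa)}{1-\kappa^2}.
$$
This function decreases from $\pi/2$ to $0$.

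\begin{theorem}\label{scale}
Let $\varphi:M\to\C$ satisfy {\rm(W)} and, for some $\kappa>0$,
\begin{equation}\label{tension2}
|\varphi-o|\,|\tau(\varphi)|\le\kappa\,|d\varphi|^2 .
\end{equation}
\begin{itemize}
\item[(i)] If $\kappa<1$, then $\theta\ge\Theta(\kappa)$. Such maps exist, with $m=3$, for every $\theta>\Theta(\kappa)$. For $\kappa\ge1$ they exist for every $\theta$.
\item[(ii)] If $\varphi$ is an isometric immersion and $m\ge2$, then $\kappa\ge\frac{m-1}{m}\cot\theta$. Equality is attained whenever $m<n$.
\end{itemize}
If $d=0$, it suffices to assume \eqref{tension2} where $|\varphi-o|$ is small. In {\rm(ii)}, if $\varphi$ is unbounded, it suffices to assume it where $|\varphi-o|$ is large.
\end{theorem}

We turn to curved targets $N$. Let $\sn_c$ solve $y''+cy=0$, $y(0)=0$, $y'(0)=1$, and put $\cn_c=\sn_c'$, $\ct_c=\cn_c/\sn_c$. The cone $\C\subset N$ consists of the points $\exp_o(tw)$ with $|w|=1$, $\langle w,v\rangle\ge\cos\theta$ and $t>0$. In the sphere of curvature $c$ we also require $t<\pi/\sqrt c$.

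\begin{theorem}\label{curved}
Let $\varphi:M\to\C\subset N$ satisfy {\rm(W)} and \eqref{tension}, and let $d_o=\dist(o,\varphi(M))$.
\begin{itemize}
\item[(i)] If $N$ is the simply connected space form of curvature $c$, then
\begin{equation}\label{spaceform}
\frac1{\sin\theta}\le\max_{0\le t\le d_o}\big(\cn_c t+h\sn_c t\big).
\end{equation}
For all $\theta$ and $h$ such that \eqref{spaceform} holds for some $d_o$, equality is attained by a complete totally umbilical hypersurface.
\item[(ii)] If $N$ is a Cartan--Hadamard manifold with $a\le\mathrm{Sect}\le b\le0$, and $R=\sup\{r:\ct_b r>h\}\in(0,+\infty]$, then
$$
\frac1{\sin\theta}\le\cn_a d_o+\ct_a(R)\sn_a d_o,\qquad\text{where } \ct_a(+\infty)=\sqrt{-a}.
$$
\end{itemize}
\end{theorem}

For instance, a harmonic map into a cone of $\mathbb H^n$ satisfying (W) has $\sin\theta\ge1/\cosh d_o$. In other words, $\theta$ is at least the angle of parallelism of $d_o$.

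\begin{corollary}\label{wedge}
Let $M^m$ be stochastically complete and isometrically immersed into a wedge $\C\times P^\ell$, where $P$ is any Riemannian manifold, $\ell<m$ and $\sup_M|H|<+\infty$. Then Theorems \ref{main} and \ref{curved} apply to the first component of the immersion, with $h=\frac m{m-\ell}\sup_M|H|$.
\end{corollary}

Our last result is the optimal form of the second main theorem of \cite{MR}, whose conclusion is $\cos^2\theta\le\chi d/A_1$. It also gives the optimal bound in the setting of Theorem 4.3 of \cite{AAR}.

\begin{theorem}\label{sect}
Let $\varphi:M^m\to\C\subset\R^n$ be an isometric immersion. The conclusions $h>0$, $\varphi(M)\subset\C_h$ and \eqref{sharp} hold, and are sharp, in each of the following cases.
\begin{itemize}
\item[(i)] $0<n-m<m$, the weak maximum principle for the Hessian holds on $M$, $\mathrm{Sect}_M\le\chi^2$ with $\chi\ge0$, and $h=\chi$.
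\item[(ii)] $M$ is an oriented hypersurface, $k<m$, the Newton tensor $P_k$ is positive semi-definite, the $k$-th mean curvature $H_k$ is positive, $H_k^{-1}\tr(P_k\circ\Hess)$ satisfies the weak maximum principle, and $|H_{k+1}|\le hH_k$.
\end{itemize}
\end{theorem}

\section{Proof of the Theorems}

We write $K=\overline{\varphi(M)}$ and $s=\sin\theta$, and in $\R^n$ we take $o$ as the origin. If $f$ is a smooth function on the target and $\{e_i\}$ is a local orthonormal frame on $M$, then
\begin{equation}\label{comp}
\Delta(f\circ\varphi)=\sum_i\Hess f\big(d\varphi(e_i),d\varphi(e_i)\big)+\langle\nabla f,\tau(\varphi)\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The first two lemmas hold for any Riemannian target $N$.

\begin{lemma}\label{local}
Let $\varphi$ satisfy {\rm(W)}, let $D\subset N$ be open and relatively compact, and let $f$ be smooth near $\overline D$. Suppose that $f<0$ on $K\cap\partial D$ and that $f(p)\ge0$ for some $p\in K\cap D$. Then there is no $\eps>0$ such that $\Delta(f\circ\varphi)\ge\eps|d\varphi|^2$ on $\varphi^{-1}(D)$.
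\end{lemma}

\noindent\textbf{Proof.} After adding a small constant to $f$, we may assume $f(p)>0$. Let $u=(f\circ\varphi)_+^3$ on $\varphi^{-1}(D)$ and $u=0$ elsewhere. This function vanishes near $\varphi^{-1}(\partial D)$, so $u\in C^2(M)$, and $0<u^*<+\infty$. Where $u>0$ we have $\Hess u\ge3u^{2/3}\Hess(f\circ\varphi)$. If such an $\eps$ existed, $u$ would violate (W) with $\gamma=u^*/2$. $\blacktriangle$

\begin{lemma}\label{touch}
Let $\varphi$ satisfy {\rm(W)} and \eqref{tension}. Suppose that a neighbourhood of $p$ in $K$ lies on one closed side of a smooth hypersurface through $p$. Then some principal curvature at $p$, with respect to the normal pointing to that side, is at most $h$.
\end{lemma}

\noindent\textbf{Proof.} Suppose that they all exceed $h$. Let $\delta$ be the signed distance from the hypersurface, non-positive on $K$ near $p$, and let
$$
f=\delta+(h+1)\delta^2-\dist(\cdot,p)^4 .
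$$
Then $f(p)=0$, $|\nabla f(p)|=1$, and all eigenvalues of $\Hess_pf$ exceed $h$. On a small ball $D$ about $p$ they are therefore at least $h|\nabla f|+\eps$ for some $\eps>0$, and $f<0$ on $K\cap\partial D$. By \eqref{comp}, $\Delta(f\circ\varphi)\ge\eps|d\varphi|^2$ on $\varphi^{-1}(D)$, against Lemma \ref{local}. $\blacktriangle$

\medskip
In particular, if $N=\R^n$ and $h>0$, then $K$ is an $h$-set.

A point $z$ belongs to $\B_r$ if and only if
\begin{equation}\label{quadratic}
r^2\cot^2\theta-\frac{2r}{s}\langle z,v\rangle+|z|^2\le0 .
\end{equation}
For $z\in\overline\C$ this polynomial in $r$ has real non-negative roots. The larger one is the continuous function
$$
\sigma(z)=\frac{s}{\cos^2\theta}\Big(\langle z,v\rangle+\sqrt{\langle z,v\rangle^2-|z|^2\cos^2\theta}\Big),
$$
so that $\C_h=\{\sigma\ge1/h\}$. The product of the roots is $|z|^2\tan^2\theta$, and $|z|\ge\langle z,v\rangle$. Hence
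\begin{equation}\label{sigma}
|z|\tan\theta\le\sigma(z)\le\frac{s}{1-s}\langle z,v\rangle .
\end{equation}

\begin{lemma}\label{balls}
Let $\emptyset\ne E\subset\overline\C$ and $r>r_0=\inf_E\sigma$, and suppose that $E\cap\{\sigma\le r\}$ is compact. Then $E$ is enclosed, at some point, by a ball with centre $o_r$ and radius $\rho_r$, where
$$
r<\rho_r\le r_0+(r-r_0)/s .
$$
\end{lemma}

\noindent\textbf{Proof.} Let $\rho_r$ be the maximum of $|z-o_r|$ on $E\cap\{\sigma\le r\}$, attained at $p$. This function equals $r$ where $\sigma=r$ and exceeds $r$ where $\sigma<r$. Thus $\rho_r>r$ and $t:=\sigma(p)<r$, so $p$ is a local maximum point on $E$. Finally,
$$
\rho_r\le|p-o_t|+|o_t-o_r|=t+(r-t)/s\le r_0+(r-r_0)/s. \qquad\blacktriangle
$$

Let $E\subset\overline\C$ be a non-empty $h$-set. By \eqref{sigma} the lemma applies for all $r>r_0$, and $\rho_r\ge1/h$. Letting $r\downarrow r_0$ we get $r_0\ge1/h$, that is,
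\begin{equation}\label{hset}
\text{every $h$-set contained in $\overline\C$ is contained in $\C_h$.}
\end{equation}
If $h>0$, taking $E=K$ gives $\varphi(M)\subset\C_h$. Then \eqref{sigma} gives $hd\ge(1-s)/s$, which is \eqref{sharp}. If $h=0$, the same argument applies with every positive constant in place of $h$. This is impossible, because $\sigma$ is finite.

It remains to construct the examples. Choose a smooth odd function $\psi$ on $\R$ with $0\le\psi'\le h$, $\sup\psi<\pi/2$, and $\psi(t)=ht$ for $h|t|\le\pi/2-\theta$. Put
$$
x(t)=\int_0^t\cos\psi,\qquad y(t)=\frac{1-s}{hs}+\int_0^t\sin\psi .
$$
The curve $(x,y)$ is an entire convex graph. It contains the lower arc of $\partial\B_{1/h}$ between the two points of tangency with the sector $|x|\le y\tan\theta$, so it lies in that sector.

Rotating the curve about the $y$-axis gives a properly embedded convex hypersurface of $\R^{m+1}$, contained in $\C$, with $d=(1-s)/(hs)$. Its principal curvatures are $\psi'$ and $\sin\psi/x$. They lie in $[0,h]$, because $hx\ge\int_0^t\psi'\cos\psi=\sin\psi$ for $t\ge0$. This settles the case $m<n$. For arbitrary $m$, take the map $(t_1,\dots,t_m)\mapsto(x(t_1),y(t_1))$ on $\R^m$. In both cases $|d\varphi|$ is constant and the domain is complete with non-negative curvature, so (W) holds. $\blacktriangle$

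\subsection{Proof of Proposition \ref{equality}}

Put $R=1/h$ and $F(z)=|z-o_R|^2-R^2$. Since $(1+s)d=R\cos^2\theta/s$, the mean of the roots of \eqref{quadratic} is less than $R$ for $z\in\Pi$. As $\sigma\ge R$ on $K$, we get $K\cap\Pi\subset\B_R$. In particular $K$ contains $dv$, the lowest point of $\B_R$. On $\varphi^{-1}(\Pi)$ we have $F\circ\varphi\le0$ and
\begin{equation}\label{subh}
\Delta(F\circ\varphi)=2|d\varphi|^2+2\langle\varphi-o_R,\tau(\varphi)\rangle\ge0 .
\end{equation}

(i) By the strong maximum principle, $F\circ\varphi\equiv0$ on the component of $x_0$. Equality in \eqref{subh} then forces $\tau(\varphi)$ to be normal to the sphere.

(ii) We use Hopf's barrier, as in the strong barrier principle of \cite{W}. Suppose that $S\not\subset K$. Since $S$ is connected and meets $K$, there are $q\in S\setminus K$ and $p\in S\cap K$ such that $p$ is the unique point of $K\cap\partial\B_R$ nearest to $q$. The vectors $p-q$ and $p-o_R$ are linearly independent. Hence there are $c_0>0$ and a ball $D$ about $p$, with $\overline D\subset\Pi$, such that
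$$
|(z-q)^\top|^2+|(z-o_R)^\top|^2\ge c_0\qquad\text{for } z\in D,
$$
where $\top$ is the orthogonal projection onto an arbitrary hyperplane.

Let $G(z)=e^{-\beta|z-q|^2}$ and $f=e^F-1+\eps\,(G-G(p))$. Now let $\top$ be the projection onto $TM$. If $\eps\beta^2\le e^{-R^2}$, then by \eqref{subh} we have on $\varphi^{-1}(D)$
\begin{align*}
\Delta(f\circ\varphi)&\ge4e^{-R^2}|(\varphi-o_R)^\top|^2+\eps\,G(\varphi)\big(4\beta^2|(\varphi-q)^\top|^2-C\beta\big)\\
&\ge\eps\,G(\varphi)\,(4c_0\beta^2-C\beta),
\end{align*}
with $C$ independent of $\beta$ and $\eps$. Fix $\beta>C/(4c_0)$. On $K\cap\partial D$ we have $F\le0$, and $F<0$ on the compact subset where $G\ge G(p)$. So $f<0$ on $K\cap\partial D$ for small $\eps$, while $f(p)=0$. This contradicts Lemma \ref{local}. $\blacktriangle$

\subsection{Proof of Theorem \ref{exact}}

Part (i) was obtained from Lemma \ref{touch}. For (ii) we first show that one extra dimension turns any elliptic operator into a map. An operator is called \emph{conservative} if its diffusion does not explode.

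\begin{lemma}\label{realize}
Let $U\subset\R^n$, $n\ge2$, be open and connected. Let $\mathcal L=\sum a_{ij}\partial_{ij}+\sum b_i\partial_i$ be a conservative operator on $U$ with smooth coefficients, with $a$ symmetric, positive definite and of trace $1$. There is a metric on $M=U\times\R$ for which the projection $\varphi:M\to U$ satisfies $|d\varphi|>0$ and $\tau(\varphi)=|d\varphi|^2\,b\circ\varphi$, and $M$ is $|d\varphi|^{-2}\Delta$-stochastically complete.
\end{lemma}

\noindent\textbf{Proof.} Let $t$ be the coordinate on $\R$, and put
$$
j=b-\dv a,\qquad G=\begin{pmatrix}a&j\\ j^{T}&1+j^Ta^{-1}j\end{pmatrix},\qquad L=e^{-t}\dv(e^tG\,\nabla\,\cdot\,),
$$
where $\dv$ and $\nabla$ are Euclidean. The matrix $G$ is positive definite. For a function $f$ on $U$,
$$
L(f\circ\varphi)=\dv(a\nabla f)+\langle j,\nabla f\rangle=\mathcal Lf .
$$
Take the metric $g=\lambda^{-1}G^{-1}$, where $\lambda>0$ is defined by $\lambda^{(1-n)/2}(\det G)^{-1/2}=e^t$. Then $\lambda\sqrt{\det g}=e^t$, so $\Delta_g=\lambda L$. Moreover $|d\varphi|^2=\lambda\tr a=\lambda$ and $\tau(\varphi)=\lambda b$.

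The first component of the $L$-diffusion is the $\mathcal L$-diffusion, which stays in a compact subset of $U$ on every bounded time interval. The coefficients of $L$ do not depend on $t$, so the second component does not explode either. $\blacktriangle$

\medskip
We now prove (ii). Put $R=1/h$ and fix a small $\eta\in(0,R)$.

\smallskip
\emph{Step 1: balanced arcs.} Let $z\in E$ and $\Sigma=E\cap\partial B_\eta(z)$. If $0<|y-z|<R-\eta$, the maximum of $|\cdot-y|$ on $E\cap\overline{B_\eta(z)}$ is less than $R$. Since $E$ is an $h$-set, it is attained at some $q\in\Sigma$. The inequality $|q-y|\ge|z-y|$ reads
$$
\langle q-z,y-z\rangle\le\eta^2/2 .
$$
Let $z+\omega$ be the point of the convex hull of $\Sigma$ nearest to $z$. Then $\langle q-z,\omega\rangle\ge|\omega|^2$ for all $q\in\Sigma$. Taking $y-z$ in the direction of $\omega$, we obtain
$$
2|\omega|\le\eta^2/(R-\eta).
$$
Write $z+\omega=\sum_{j=0}^n\lambda_jq_j$ as a convex combination of points of $\Sigma$, and put
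$$
\gamma_j(t)=z+t(q_j-z-\omega)+t^2\omega,\qquad t\in[0,1].
$$
These arcs join $z$ to the points $q_j\in E$, and $\sum\lambda_j\gamma_j'(0)=0$. We have $\gamma_j'=q_j-z+(2t-1)\omega$ and $\gamma_j''=2\omega$. Hence, if $\eta$ is small in terms of $h$ and $\eps$ only,
\begin{equation}\label{arcs}
\eta/2\le|\gamma_j'|\le2\eta,\qquad|\gamma_j''|\le(h+\eps/2)|\gamma_j'|^2 .
\end{equation}
We also require $3\eta<\eps$ and $5\eta^2\le1$.

Apply this construction at $p$, then at the end point of each arc, and so on. Give an arc $\gamma$ of the $k$-th generation the weight $w_\gamma$ equal to $(\cosh1)^{-k}$ times the product of the $k$ coefficients $\lambda_j$ along the chain of arcs that ends with $\gamma$. Then $\sum w_\gamma<+\infty$. For $F\in C^2([0,1])$,
$$
\int_0^1(F''-F)\sinh(1-t)\,dt=F(1)-F(0)\cosh1-F'(0)\sinh1 .
$$
Take $F=f\circ\gamma$ with $f\in C_c^\infty(\R^n)$, and sum with the weights $w_\gamma$. The terms $F'(0)$ cancel at each vertex and the others telescope, so
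\begin{equation}\label{resolvent}
\sum_\gamma w_\gamma\int_0^1\big[(f\circ\gamma)''-f\circ\gamma\big]\sinh(1-t)\,dt=-f(p).
\end{equation}

\emph{Step 2: smoothing.} Let $\zeta$ be the square of a function in $C_c^\infty(B_\eta(0))$, with $\zeta(0)>0$. Define a smooth function $\varrho$, matrix field $A$ and vector field $Y$ by
$$
(\varrho,A,Y)(z)=\sum_\gamma w_\gamma\int_0^1\big(1,\ \gamma'\otimes\gamma',\ \gamma''\big)\,\zeta(z-\gamma(t))\sinh(1-t)\,dt .
$$
Thus $\varrho=\zeta*\mu$ for a finite measure $\mu$. In particular $\varrho$ is integrable and tends to $0$ at infinity. Let $U$ be the component of $\{\varrho>0\}$ containing $p$. It lies within distance $3\eta$ of $E$.

Put $J=Y-\dv A$. Identity \eqref{resolvent} with $f=\zeta(z-\cdot)$ gives
\begin{equation}\label{divJ}
\dv J=\zeta(\cdot-p)-\varrho\ge-\varrho .
\end{equation}
Since $\zeta+|\nabla\zeta|\le C\sqrt\zeta$, the Cauchy--Schwarz inequality gives $|\nabla\varrho|^2+|J|^2\le C\varrho(z)\,\mu(B_\eta(z))$. Therefore
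\begin{equation}\label{fisher}
\int_U\frac{|\nabla\varrho|^2+|J|^2}{\varrho}<+\infty .
\end{equation}

The function $\tilde\varrho=\zeta^2*\mu$ is positive on $U$, and $\tilde\varrho+|\nabla\tilde\varrho|\le C\varrho$. Replace $A$ by $A+\delta\tilde\varrho I$ and $Y$ by $Y+\delta\nabla\tilde\varrho$, with $\delta>0$. This does not change $J$, and makes $A$ positive definite on $U$. By \eqref{arcs}, for small $\delta$ we have
$$
\eta^2\varrho/4\le\tr A\le\varrho,\qquad|Y|\le(h+\eps)\tr A .
$$
Let $\mathcal L$ be the operator on $U$ with $a=A/\tr A$ and $b=Y/\tr A$. By Lemma \ref{realize}, it remains to show that $\mathcal L$ is conservative.

\smallskip
\emph{Step 3: non-explosion.} Let $T$ be the lifetime of the diffusion and $w(z)=\mathbb E_z[e^{-4T/\eta^2}]$. Then $0\le w\le1$ and $\mathcal Lw=4\eta^{-2}w$, and we must show that $w\equiv0$. We have
$$
\varrho w\le(\tr A)\,\mathcal Lw=\dv(A\nabla w)+\langle J,\nabla w\rangle .
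$$
Multiply by $w\xi^2$, where $\xi\in C_c^\infty(U)$ and $0\le\xi\le1$, and integrate by parts. Using \eqref{divJ},
$$
\int\varrho w^2\xi^2\le\int\langle A\nabla\xi,\nabla\xi\rangle+\frac12\int\varrho w^2\xi^2+\int|J||\nabla\xi| .
$$
By \eqref{fisher} it follows that
$$
\frac12\int\varrho w^2\xi^2\le\int\varrho|\nabla\xi|^2+C\Big(\int\varrho|\nabla\xi|^2\Big)^{1/2}.
$$
Choose $\xi=\xi_0(\varrho/\nu)$ on $U$, where $\xi_0=0$ on $[0,1]$ and $\xi_0=1$ on $[2,+\infty)$. This function has compact support in $U$. Again by \eqref{fisher},
$$
\int\varrho|\nabla\xi|^2\le C\int_{U\cap\{\varrho\le2\nu\}}\frac{|\nabla\varrho|^2}{\varrho}\longrightarrow0\qquad\text{as }\nu\to0 .
$$
Hence $w\equiv0$, and (ii) is proved.

\medskip
We prove (iii). By (i), every image lies in $\K_h$. Conversely, let $E\subset\K$ be an $h$-set and $p\in E$. Choose $e$ with $\overline{B_1(e)}\subset\mathrm{Int}\,\K$, and let $\varphi$ be given by (ii). The map $(1+\eps/h)(\varphi+\eps e)$ takes values in $\mathrm{Int}\,\K$ and satisfies (W) and \eqref{tension}. Its image contains a point which tends to $p$ as $\eps\to0$. This proves the first assertion. If $\K=\overline\C$, then $\K_h\subset\C_h$ by \eqref{hset}. Equality holds because $\C_h$ is the union of the spheres $\partial\B_r$, $r\ge1/h$, and these are $h$-sets.

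For general $\K$, write the point of the convex hull of $\K\cap\mathbb S^{n-1}$ nearest to the origin as $v\cos\theta$, with $|v|=1$. Then $\K\subset\overline{\C_{o,v,\theta}}$, and $v\cos\theta$ is a convex combination $\sum\lambda_jw_j$ of unit vectors of $\K$ of the form
$$
w_j=v\cos\theta+e_j\sin\theta,\qquad e_j\perp v,\quad|e_j|=1 .
$$
Consequently $v\in\K$, $\sum\lambda_je_j=0$, and $\C_{o,v,\theta}$ is the narrowest circular cone containing $\K\setminus\{o\}$. By \eqref{hset} and \eqref{sigma}, $\dist(o,\K_h)\ge R(1-s)/s$.

Let $p_0=R(1-s)v/s$. Let $\Gamma_j$ be the unit speed curve that leaves $p_0$ in the direction $e_j$ along a great circle of $\partial\B_R$, meets the ray $\R_+w_j$ tangentially, and then follows this ray. It lies in the sector spanned by $v$ and $w_j$, hence in $\K$. It is of class $C^{1,1}$, with curvature at most $h$.

We claim that $E=\bigcup\Gamma_j$ is an $h$-set. Suppose that $f=|\cdot-y|^2$ has a local maximum on $E$ at $p$, with $|p-y|<R$. Near $p$, the function $f$ is strictly convex along each $\Gamma_j$, so $p=p_0$. But $\langle\nabla f(p_0),e_j\rangle\ge0$ for some $j$, and then $f$ increases strictly along $\Gamma_j$ near $p_0$, a contradiction. Thus $p_0\in\K_h$, which gives the stated distance. $\blacktriangle$

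\subsection{Proof of Theorem \ref{scale}}

Let $r=|z|$, and let $\alpha$ be the angle between $z$ and $v$.

(i) For a smooth odd function $\psi(\alpha)$ with values in $(-\pi/2,\pi/2)$, put
$$
f=\log r-\int_0^\alpha\tan\psi .
$$
This function is smooth also along the axis, and $|\nabla f|=\sec\psi/r$. For $k\in(0,1)$ let
$$
Q_k=r^2\Hess f+kr|\nabla f|\,I,\qquad q=k\sec\psi .
$$
In the frame $(\partial_r,r^{-1}\partial_\alpha)$, the form $Q_k$ has the block
\begin{equation}\label{block}
\begin{pmatrix}q-1&\tan\psi\\ \tan\psi&1+q-\psi'\sec^2\psi\end{pmatrix},\quad\text{of determinant }\sec^2\psi\,\big[(1-q)\psi'-(1-k^2)\big].
\end{equation}
On the orthogonal complement it is $(1+q-\tan\psi\cot\alpha)I$.

Suppose that $\theta<\Theta(\kappa)$, and choose $k\in(\kappa,1)$ with $\theta<\Theta(k)$. Define $\psi$ on $(-\Theta(k),\Theta(k))$ as the inverse of
$$
\alpha(\psi)=\int_0^\psi\frac{1-k\sec t}{1-k^2}\,dt,\qquad|\psi|<\arccos k .
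$$
Then $q<1$ and the determinant vanishes, so the block is negative semi-definite. The remaining eigenvalue is non-positive if $\tan\alpha\le\sin\psi/(k+\cos\psi)$ for $\psi>0$. This inequality holds because
$$
\frac{d\alpha}{d\psi}\le\frac1{1+k}\le\frac{1+k\cos\psi}{1+2k\cos\psi+k^2}=\frac d{d\psi}\arctan\frac{\sin\psi}{k+\cos\psi}.
$$
Hence $Q_k\le0$ on $\C$. By \eqref{comp} and \eqref{tension2},
$$
\Delta(f\circ\varphi)\le-(k-\kappa)\frac{|d\varphi|^2}{|\varphi|^2},\qquad|\nabla(f\circ\varphi)|^2\le C\frac{|d\varphi|^2}{|\varphi|^2}.
$$
For small $\beta\in(0,1)$, the function $w=e^{\beta f\circ\varphi}$ is comparable to $|\varphi|^\beta$ and satisfies $\Delta w\le-c|\varphi|^{\beta-2}|d\varphi|^2$ with $c>0$. On a sublevel set of $w$ the map $\varphi$ is bounded, so $u=-w$ violates (W). If $d=0$, then $\inf w=0$, and we may use a sublevel set on which $|\varphi|$ is as small as we wish.

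Now let $\theta>\Theta(\kappa)$. It suffices to find an example in the planar sector $U=\{|\alpha|<\theta\}$. There is a smooth odd diffeomorphism $\alpha(\psi)$ from $[-\pi/2,\pi/2]$ onto $[-\theta,\theta]$ with
$$
\frac{d\alpha}{d\psi}>\max\Big\{0,\frac{1-\kappa\sec\psi}{1-\kappa^2}\Big\}.
$$
Define $f$ by means of its inverse. By \eqref{block}, $Q_\kappa$ has a positive eigenvalue at every point of $U$. A partition of unity gives a smooth positive definite matrix field $a$ with $\tr a=1$ and $\tr(aQ_\kappa)>0$. Let $b=\kappa\nabla f/(r|\nabla f|)$. The corresponding operator satisfies $\mathcal Lf=r^{-2}\tr(aQ_\kappa)>0$. Thus
$$
V=\log(1+r^2)-f=\log(r+1/r)+\int_0^\alpha\tan\psi
$$
satisfies $\mathcal LV\le2+2\kappa$, and it tends to $+\infty$ outside the compact subsets of $U$. Khas'minskii's test \cite{K} states that an operator admitting such a function is conservative. Since $r|b|=\kappa$, Lemma \ref{realize} gives the required map. For $\kappa\ge1$, the map $t\mapsto e^tv$ on the parabolic manifold $\R$ is an example for every $\theta$.

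\smallskip
(ii) According to the form of the hypothesis, let $b_0\in[\cos\theta,1]$ be the infimum of $\cos\alpha(\varphi)$ on $M$, or its lower limit as $|\varphi|\to0$, or its lower limit as $|\varphi|\to\infty$. Given $\eps\in(0,1/3)$, we can choose $x_0$ with $\cos\alpha(\varphi(x_0))<b_0+\eps$ such that, with $\lambda=|\varphi(x_0)|$,
$$
\cos\alpha(\varphi)>b_0-\eps\quad\text{and}\quad|\varphi||H|\le\kappa\qquad\text{where }\ \eps\lambda/2\le|\varphi|\le2\lambda/\eps .
$$
Put $b=b_0+3\eps$ and
$$
u=b|\varphi|-\langle\varphi,v\rangle-\eps\big(\lambda+|\varphi|^2/\lambda\big).
$$
Then $u$ is bounded above and $u(x_0)>0$. On $\{u>0\}$,
$$
\eps\big(\lambda/|\varphi|+|\varphi|/\lambda\big)<b-\cos\alpha(\varphi)<2 .
$$
So $\varphi$ lies in the shell above. Consequently $b-\cos\alpha(\varphi)<4\eps$ and $|\varphi|<4\lambda$ on this set. By \eqref{comp}, we have there
$$
\frac{|\varphi|}m\Delta u\ge\frac{m-1}m\,b-8\eps-\kappa\Big(\sqrt{1+b^2-2b(b_0-\eps)}+8\eps\Big).
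$$
As $\eps\to0$, the right-hand side tends to
$$
\frac{m-1}m\,b_0-\kappa\sqrt{1-b_0^2}\ \ge\ \frac{m-1}m\cos\theta-\kappa\sin\theta .
$$
By (W), the last number cannot be positive.

Equality holds for the boundary of the cone in $\R^{m+1}$ with the vertex removed. This manifold is stochastically complete for $m\ge2$, by Khas'minskii's test applied to $\log(r+1/r)$. $\blacktriangle$

\subsection{Proof of Theorem \ref{curved}}

(i) We use the conformal model with metric $(1+c|z|^2/4)^{-2}|dz|^2$ on the set $\{1+c|z|^2/4>0\}$, with $o$ at the origin. The cone is then the part of the Euclidean cone lying in the model. A Euclidean sphere with centre $y$ and radius $\rho$ is totally umbilical, with principal curvatures $\rho^{-1}[1+\frac c4(|y|^2-\rho^2)]$ with respect to the inner normal. For $\partial\B_r$ they equal
$$
k(r)=\frac1r+\frac c4\,r\cot^2\theta .
$$

Let $r_0=\inf\sigma\circ\varphi$, and set $k(0)=+\infty$. We claim that $k(r_0)\le h$. Otherwise $k(r_0)>0$, so by \eqref{sigma} the set $\{\sigma\le r\}$ is a compact subset of the model for $r$ close to $r_0$. Lemma \ref{balls} then gives balls enclosing $K$, whose boundaries have principal curvatures tending to $k(r_0)>h$ as $r\downarrow r_0$. This contradicts Lemma \ref{touch}.

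Let $t(r)$ be the distance from $o$ to the point $\delta v$, where $\delta=r(1-s)/s$. Then
$$
\sn_ct(r)=\frac{\delta}{1+c\delta^2/4},\qquad\cn_ct(r)=\frac{1-c\delta^2/4}{1+c\delta^2/4},\qquad k(r)\,\delta=\frac{1-s}s+\frac{c\delta^2}4\,\frac{1+s}s .
$$
Therefore
\begin{equation}\label{identity}
\cn_ct(r)+k(r)\sn_ct(r)=1/s .
\end{equation}
By \eqref{sigma}, $|\varphi|\ge r_0(1-s)/s$, that is, $t(r_0)\le d_o$. Together with $k(r_0)\le h$, this proves \eqref{spaceform}.

Conversely, suppose that \eqref{spaceform} holds for some $d_o$. By \eqref{identity}, $k(r)\le h$ for some $r$ such that $\delta v$ lies in the model. Let $r_1$ be the smallest solution of $k=h$. The part of $\partial\B_{r_1}$ in the model is a complete umbilical hypersurface with $|H|=h$ and $d_o=t(r_1)$. It has constant curvature, so it satisfies (W). By \eqref{identity} it gives equality.

\smallskip
(ii) Let $\gamma(t)=\exp_o(tv)$ and $r=\dist(o,\cdot)$. In the plane of curvature $a$, consider the right triangle with hypotenuse $t$ and an angle $\theta$. Let $\ell(t)$ be the leg adjacent to this angle and $\rho(t)$ the opposite one, so that $\sn_a\rho(t)=s\sn_at$. By the hinge form of Toponogov's theorem \cite{CE},
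\begin{equation}\label{topo}
z\in\overline\C,\quad r(z)=\ell(t)\qquad\Longrightarrow\qquad\dist(z,\gamma(t))\le\rho(t).
\end{equation}

Call $t\ge0$ \emph{bad} if some $z\in K$ has $r(z)\le\ell(t)$ and $\dist(z,\gamma(t))>\rho(t)$. For bad $t$, let $p_t$ maximize $\dist(\cdot,\gamma(t))$ on $K\cap\{r\le\ell(t)\}$. By \eqref{topo}, $r(p_t)<\ell(t)$, so $p_t$ is a local maximum point on $K$. By Hessian comparison, a geodesic sphere of radius $\rho$ has principal curvatures at least $\ct_b\rho$. Lemma \ref{touch} thus gives $\dist(p_t,\gamma(t))\ge R$.

Suppose that some $t$ with $\rho(t)<R$ is bad, and let $t_0$ be the infimum of the bad values. Taking a limit of points $p_t$, we find $p\in K$ with $r(p)\le\ell(t_0)$ and $\dist(p,\gamma(t_0))\ge R>\rho(t_0)$. By \eqref{topo}, $r(p)<\ell(t_0)$. So $t_0>0$ and all $t$ near $t_0$ are bad, a contradiction.

Hence, if $\rho(t)<R$, every $z\in K$ has either $r(z)>\ell(t)$ or $\dist(z,\gamma(t))\le\rho(t)$. In both cases $r(z)\ge t-\rho(t)$. Therefore
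$$
\frac1s=\frac{\sn_at}{\sn_a\rho(t)}\le\frac{\sn_a(d_o+\rho(t))}{\sn_a\rho(t)}=\cn_ad_o+\ct_a(\rho(t))\sn_ad_o ,
$$
and we let $\rho(t)\uparrow R$. $\blacktriangle$

\subsection{Proof of Corollary \ref{wedge}}

Write the immersion as $(\varphi_1,\varphi_2)$. The differential of $\varphi_2$ has rank at most $\ell$ and operator norm at most $1$, so $|d\varphi_1|^2\ge m-\ell$. Moreover $|\tau(\varphi_1)|\le m|H|$. Thus $\varphi_1$ satisfies (W) and \eqref{tension}. $\blacktriangle$

\subsection{Proof of Theorem \ref{sect}}

Let $II$ be the second fundamental form. In both cases each $T_xM$ carries a positive semi-definite endomorphism $P_x$ with
$$
\tr P_x=1,\qquad|\tr(P_x\circ II)|\le h,
$$
and the operator $\tr(P\circ\Hess)$ satisfies the weak maximum principle.

In case (i) we use Otsuki's lemma (\cite{D}, Lemma 3.1). It states that, if $n-m<m$ and $\langle II(X,X),II(Y,Y)\rangle-|II(X,Y)|^2\le\chi^2$ for all orthonormal $X,Y$, then $|II(Z,Z)|\le\chi$ for some unit vector $Z$. By the Gauss equation it applies at every point, and we take $P_x=Z\otimes Z$. In case (ii) we take $P=P_k/\tr P_k$. Indeed $\tr P_k=c_kH_k$ and $|\tr(P_k\circ II)|=c_k|H_{k+1}|$, with $c_k=(m-k)\binom mk$.

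The proofs of Lemmas \ref{local} and \ref{touch} remain valid when $\Delta$, $|d\varphi|^2$ and $\tau(\varphi)$ are replaced by $\tr(P\circ\Hess)$, $1$ and $\tr(P\circ II)$. No continuity of $P$ is needed. So $K$ is an $h'$-set for every positive $h'\ge h$, and we conclude from \eqref{hset} and \eqref{sigma} as before. Round spheres of radius $1/h$ inscribed in $\C$ give equality in both cases. In case (i), so do the complete non-compact hypersurfaces constructed in the proof of Theorem \ref{main}. $\blacktriangle$

\section{Ending remarks}

The maximum principle cannot be replaced by geodesic completeness, either in Theorem \ref{main} or in Theorem \ref{sect}(i). Nadirashvili's complete bounded minimal surfaces in $\R^3$ \cite{N} have non-positive curvature and can be translated into any cone. On the other hand, the bound on the tension is needed only near the vertex. The point produced in Lemma \ref{balls} satisfies $\sigma<r$, so for $h>0$ it suffices in Theorem \ref{main} to assume \eqref{tension} on $\varphi^{-1}(\C\setminus\C_h)$.

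Some questions are not settled here. The maps in Theorem \ref{exact}(ii) have $(n+1)$-dimensional domains and are not immersions. For isometric immersions of a fixed dimension into a \emph{non-circular} cone, we do not determine the best constant. We do not claim that Theorem \ref{curved}(ii) is sharp when $a<b$, and we have not decided whether $\theta=\Theta(\kappa)$ can occur in Theorem \ref{scale}(i). Finally, our arguments give no information on the degenerate case $\theta=\pi/2$.

\end{document}
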